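\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newcommand{\OO}{\mathcal O}\newcommand{\MM}{\mathcal M}
\newcommand{\p}{\mathfrak p}\newcommand{\g}{\mathfrak g}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}\newcommand{\Fq}{\mathbb F_q}
\newcommand{\bz}{\mathbf z}\newcommand{\bw}{\mathbf w}
\newcommand{\bu}{\mathbf u}\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}\newcommand{\bU}{\mathbf U}
\newcommand{\Xs}{\mathsf X}\newcommand{\Ds}{\mathsf D}
\newcommand{\np}{\mathsf n}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ct}{ct}\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\codim}{codim}
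\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\Prob}{Prob}

\title{Monodromy of balls and Swan conductors\\ in the Lubin--Tate tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wewers computed the conductors of supercuspidal types at the boundary of the
Lubin--Tate disc of height two. We study the interior, in every height and over
every local field. We give a formula, in terms of the Hodge--Tate period, for
the monodromy group of the tower over a ball in the period space. In prime
height it holds for every centre and every radius, apart from an explicit set of
centres when the height and the residue characteristic both equal two. In every
height, the ramification filtration above a point of the Bruhat--Tits building
is its Moy--Prasad filtration. We deduce closed formulas for Wewers' conductor
functions at all radii, including residue characteristic two.
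\end{abstract}

\section{Introduction}

Let $F$ be a non-archimedean local field with ring of integers $\OO$, maximal
ideal $\p=(\varpi)$ and residue field $\Fq$ of characteristic $p$.

\subsection{Previous results}

A smooth representation $\tau$ of $\GL_2(\OO)$ of finite dimension defines a
sheaf on the Lubin--Tate disc $\Xs(1)$ of height two. Its ramification along the
closed disc $\Ds(x,s)$ with centre $x$ and radius $|\varpi|^s$ is measured by
the discriminant conductor $\delta(s)$ and the Swan conductor $\sw(s)$. Wewers
\cite{We} computes both at $s=0$ for the types of supercuspidal representations.
He announces that the whole function can be computed when $x$ is a canonical
point, but gives no formula or proof.

The strongest later results on the interior that I know are the following.
\begin{itemize}
\item Fargues \cite{Fa} relates the valuations of torsion points and of
Hodge--Tate periods to the building, in every height.
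\item Weinstein \cite{Wei} constructs semistable models of the height two tower
for odd $p$. He notes that his method does not give the intersection
multiplicities at the double points. Imai and Tsushima \cite{IT1} treat level
three, including $p=2$.
\item In higher height, special affinoids near CM points, with their group
actions, are constructed in \cite{BW,IT2,To} and in the recent preprints
\cite{CM,PR}.
\end{itemize}
The last two items concern particular radii around particular centres. To my
knowledge, the monodromy over a ball of arbitrary centre and radius and the
ramification filtrations of the Galois groups in the interior have not been
determined. These are the subject of this paper.

\subsection{Notation}

Let $C$ be a complete algebraically closed extension of
$\breve F=\widehat{F^{\rm nr}}$, with $v(\varpi)=1$. Enlarging $C$ does not
change monodromy groups, so we assume that $v(C^\times)=\RR$ and that the residue
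field is uncountable. Topological statements refer to Berkovich spaces.

Fix $h\ge2$ and put $V=F^h$, $\g=\mathrm{End}(V)$, $G=\SL(V)$ and
$K=\SL_h(\OO)$. Let $\MM$ be a fibre of the determinant map on the Lubin--Tate
space of height $h$ and infinite level over $C$, chosen so that $\MM/K$ is the
Lubin--Tate ball $\Xs(1)$. The Gross--Hopkins map $\pi:\MM\to\PP^{h-1}$ is a
pro-\'etale $G$-torsor. A point $y\in\MM(C)$ has two periods. One is
$w=\pi(y)=(w_0:\dots:w_{h-1})$. The other is the Hodge--Tate line
$z=C\bz\subset V_C$, which lies in no $F$-rational hyperplane.

\emph{Balls.} Put $w_{j+h}=w_j/\varpi$. Let $\np_j$ be the height at $q^j$ of
the Newton polygon of the points $(q^j,v(w_j))$, $j\in\ZZ$. For $d>0$ consider
the closed polydisc
\[
D(w,d)=\{(w_0':\dots:w_{h-1}')\ :\ v(w_j'-w_j)\ge \np_j+d\text{ for all }j\}.
\]
The \emph{monodromy group} $M(y,d)\subset G$ is the stabilizer of the connected
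component of $y$ in $\pi^{-1}D(w,d)$.

\emph{Filtrations.} The valuation $\alpha\mapsto v(\alpha(\bz))$ on $V^*$ is a
point of the building of $G$. We say that $z$ \emph{lies over} this point. It
induces valuations $v$ on $V$, $V_C$, $\g$ and their exterior powers, with
$v(\bz)=0$. Put $\g_r=\{\beta\in\g:v(\beta)\ge r\}$. For $r>0$ the Moy--Prasad
group is $G_r=G\cap(1+\g_r)$. A subscript $r+$ denotes strict inequality. Put
\[
\nu_z(\beta)=v(\bz\wedge\beta\bz),\qquad
\kappa(z)=\sup_{\beta\in\g\smallsetminus F}
 \Bigl(\nu_z(\beta)-\max_{a\in F}v(\beta-a)\Bigr)\in[0,\infty].
\]
Thus $\kappa(z)$ measures how close $z$ is to being an eigenline of a non-scalar
rational matrix. For $n\in\ZZ$ and $0\le a<1$ put
\[
e_0(n+a)=n+\min\{qa,\ 1-(1-a)/q\}.
\]
This function is continuous and increasing, and $d\le e_0(d)\le\lceil d\rceil$.
Set
\[
e(d)=\begin{cases}e_0(d)&\text{if $z$ lies over a vertex,}\\
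d&\text{otherwise,}\end{cases}\qquad\qquad d^*=d+e(d).
\]
Fix a character $\psi$ of $F$ that is trivial on $\p$ but not on $\OO$, and put
$\psi_\beta(g)=\psi(\tr\beta(g-1))$. Since $\g_d\g_d\subset\g_{d^*}$, the group
$G_d/G_{d^*}$ is abelian. Its characters are the $\psi_\beta$ with
$v(\beta)>-d^*$.

Finally, call $z$ \emph{exceptional} if $h=p=2$, the line $z$ lies over the
midpoint of an edge, and $\nu_z$ takes a value in $\frac14+\frac12\ZZ$.

\subsection{New results}

\begin{main}\label{A}
Let $F$ and $h$ be arbitrary, $y\in\MM(C)$ and $d>0$.
\begin{enumerate}
\item[(1)] We have $M(y,d)\subset G_d$. If $v(\beta)>-d^*$, then $\psi_\beta$ is
trivial on $M(y,d)$ if and only if $\nu_z(\beta)>-d$.
\item[(2)] Suppose that $\kappa(z)<e(d)$, or that $z$ lies over a vertex, or
that $z$ lies over the barycentre of a chamber and is not exceptional. Then
$G_{d^*}\subset M(y,d)$, and hence
\[
M(y,d)=\{g\in G_d:\ \psi_\beta(g)=1\text{ whenever }
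v(\beta)>-d^*\text{ and }\nu_z(\beta)>-d\}.
\]
\item[(3)] If $h$ is prime, this formula holds for every non-exceptional $z$
and every $d>0$.
\item[(4)] If $\kappa(z)=0$, then $M(y,d)=G_d$ for every $d>0$.
\end{enumerate}
\end{main}

The building embeds in Drinfeld's space by sending a norm to its Gauss point.

\begin{main}\label{B}
Let $\tilde y$ be a Berkovich point of $\MM$ whose Hodge--Tate period is a point
of the building. Regard $\tilde y$ as a point $y\in\MM(C')$ over an extension
$C'$ of $C$. Then $\pi(\tilde y)$ is the Gauss point with weights $(\np_j)$,
and $M(y,r)=G_r$ for all $r>0$.
\end{main}

Here $M(y,r)$ is the monodromy of the \emph{generic} ball of relative radius
$|\varpi|^r$ at $\pi(\tilde y)$. For $h=2$ this is the $r$-th upper ramification
group (see Lemma \ref{cond}). For $h>2$ we take it as the definition of that
group, on the model of \cite{AS}. So the ramification filtration is the
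Moy--Prasad filtration. For example, an irreducible representation $\tau$ of
$\GL_h(\OO)$ of minimal level $n$ has conductor
$\int_0^\infty\codim\tau^{G_r}\,dr=(n-1)\dim\tau$ above the standard vertex.

The next theorem extends Wewers' theorem from $s=0$ to all $s$. We use the sign
convention $\sw(s)=-\delta'(s+)\ge0$, so that $\delta(s)=\int_s^\infty\sw$.
The boundary values of $\sw$ in \cite{We} carry the opposite sign.

\begin{main}\label{C}
Let $h=2$, with $F$ and $p$ arbitrary. Let $\tau$ be the $\GL_2(\OO)$-type of a
supercuspidal representation, minimal of level $n$. Let $E/F$ be a separable
quadratic extension associated with $\tau$, and let $x\in\Xs(1)$ be a canonical
point for $E$, that is, a point with endomorphism ring $\OO_E$. Away from its
finitely many discontinuities, $\sw$ is given as follows.

\smallskip\noindent
{\rm(i)} Let $E$ be unramified. Put $m=n-1$, $N=(q-1)q^m$ and $b=q/(q+1)$. Put
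$s_m=m/2+b$ for even $m$ and $s_m=(m+1)/2$ for odd $m$. Then
\[
\sw(s)=\begin{cases}
N+2q^{\,m-2\lfloor s\rfloor},&0\le s<s_m,\\
N-2q^{\,1-m+2\lfloor s-b\rfloor},&s_m<s<m+b,\\
0,&s>m+b.\end{cases}
\]
{\rm(ii)} Let $E$ be ramified. Put $m=n-\frac32$, $N=(q-1)q^{n-2}$ and
$\gamma=v(\varpi_E'/\varpi_E-1)$, where $\varpi_E'$ is the conjugate of a
uniformizer $\varpi_E$. Put $\mu(j)=j+\min(j,\gamma)$. Let $c(j)=1$ for
$j<\gamma$ and $c(j)=2$ for $j\ge\gamma$. Then $\sw(s)=(q+1)^2q^{n-2}$ for
$0\le s<\frac12$. For $s=\frac12+d$ with $d>0$,
\[
\sw(s)=qN\cdot\mathbf 1_{s<n}+\begin{cases}
N+2q^{\,n-2-\lfloor 2d\rfloor},&d<\mu^{-1}(m/2),\\
N,&\mu^{-1}(m/2)<d<m/2,\\
N-c(j)\,q^{\,n-2-\lfloor 2j\rfloor},&m/2<d<m,\quad j=\mu^{-1}(m-d),\\
0,&d>m.\end{cases}
\]
\end{main}

The second range in (ii) is nonempty exactly when $p=2$. More generally, for odd
$p$, Theorem \ref{A}, Lemma \ref{cond} and Proposition \ref{dict} determine the
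conductors of every representation along every disc in $\Xs(1)$.

Two cases are not fully settled here, both with $\kappa(z)\ge d$. One is that of
exceptional $z$. The other is that of composite $h$, with $z$ over neither a
vertex nor the barycentre of a chamber. In these cases we determine $M(y,d)$ only
modulo $G_{2d}$.

The proof starts from Weinstein's description of $\MM$ by a determinant
equation. We compare the torsor over a ball with its linearization, which is
built from the logarithm of the height one group. This linearization is in the
spirit of Ivanov--Weinstein \cite{IW}, and the role of $\nu_z$ is suggested by
Pan's geometric Sen operator \cite{Pan}. The new point is that the error term can
be computed exactly to leading order.

\section{Period matrices}

A bar denotes a leading term: if $v(\mathbf x)\ge r$, with $r$ clear from the
context, then $\bar{\mathbf x}$ is the class of $\mathbf x$ modulo elements of
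valuation $>r$. After rescaling by elements of $C$, leading terms are vectors
over the residue field.

\subsection{Standard facts}

Let $B$ be the Fargues--Fontaine ring of $(F,C^\flat)$, with Frobenius $\varphi$
and with $\theta:B\to C$, $\theta([a])=a^\sharp$. In equal characteristic,
$C^\flat=C$ and $a^\sharp=a$. For $s>0$ there is the Gauss valuation
$v_s(\sum[a_n]\varpi^n)=\min(v(a_n)+ns)$. The Teichm\"uller map is additive
modulo terms of larger $v_s$. Let $A$ be the completion of $B$ for $v_1$. The map
$\theta$ extends to $A$ and satisfies $v(\theta f)\ge v_1(f)$. Its kernel is
generated by
\[
\xi=1-[\varpi^\flat]/\varpi,\qquad (\varpi^\flat)^\sharp=\varpi,\qquad v_1(\xi)=0.
\]
For $f\in\xi^{-1}A$ put $\res f=\theta(\xi f)$, so that $v(\res f)\ge v_1(f)$.

We use the following facts, which also hold in perfectoid families. For (F1) and
(F2) see \cite[Ch.~4 and 6]{FF} and \cite[\S II.2]{FS}. For (F3) see
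\cite[\S2]{Wei}, \cite[\S6]{SW} and \cite[\S2]{BW}.
\begin{enumerate}
\item[(F1)] For $h\ge1$, the map $L_h(X)=\sum_{n\in\ZZ}[X^{q^{-hn}}]\varpi^n$ is
an $F$-linear bijection $\mathfrak m_{C^\flat}\to B^{\varphi^h=\varpi}$. The
source is the group of points of the formal $\OO$-module of height $h$ over $\Fq$
on which $\varpi$ acts by $X^{q^h}$. It is also the universal cover of any lift
of this module to $\OO_C$. An element $(x_n)$ of that cover corresponds to an $X$
with $v(X)=\lim q^{hn}v(x_n)$.
\item[(F2)] The space $B^{\varphi=\varpi}$ is complete for $v_1$, and $\theta$
maps it onto $C$ with kernel $Ft_0$. Here $t_0=L_1(X_0)$ with $v(X_0)=1/(q-1)$.
The zeros of $t_0$ are simple and are the Frobenius translates of $\ker\theta$.
In particular $t_0/\xi\in A^\times$, and $\omega=\theta(t_0/\xi)$ has valuation
$1/(q-1)$.
\item[(F3)] A point of $\MM$ is an $F$-linear map $V\to B^{\varphi^h=\varpi}$,
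$\be\mapsto L_h(X_\be)$, whose matrix
$\Phi:\be\mapsto(\varphi^jL_h(X_\be))_{0\le j<h}$ has determinant $t$, for a
fixed $t\in\breve F^\times t_0$. The group $G$ acts by $\Phi\mapsto\Phi g$. The
matrix $P=\theta(\Phi)$ has rank $h-1$. Its kernel is $z$, and its left kernel is
spanned by $\bw=(w_0,\dots,w_{h-1})$.
\end{enumerate}

\subsection{The linear model}

Put $U=t_0^{-1}B^{\varphi=\varpi}$. It is the set of points of a perfectoid open
disc $\bU$ with coordinate $X$, and $\res:\bU\to\mathbb A^1$ is a pro-\'etale
$F$-torsor. Let $\bU_{\ge0}$ and $\bU_{>0}$ be the loci $v_1\ge0$ and $v_1>0$.
For $f\in U$ and any $c\in C^\flat$ with $c^\sharp=\omega\res f$, define the
\emph{constant term} $\ct f=\theta(f-[c]/t_0)$. The statements below hold for
every choice of $c$.

\begin{lem}\label{lin}
{\rm(a)} Every $a\in C$ is the residue of some $f\in U$ with $v_1(f)=v(a)$.

{\rm(b)} The space $\bU_{\ge0}$ is a connected $\OO$-torsor over the closed unit
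disc. The inverse image in $\bU$ of the open unit disc is the disjoint union of
the open sets $a+\bU_{>0}$, $a\in F/\p$.

{\rm(c)} Let $d\in\RR$, $n=\lfloor d\rfloor$ and $v_1(f)\ge d$. Then
$v(\ct f-n\res f)\ge e_0(d)$. If $d-n\notin\{0,\frac1{q+1}\}$, the leading term
of $\ct f-n\res f$ in degree $e_0(d)$ is a nonzero constant times
$(\overline{\res f})^Q$. The constant and $Q\in\{q,q^{-1}\}$ depend only on $d$.
\end{lem}

\begin{proof}
Write $f=L_1(X)/t_0$ and $f_k=\omega^{-1}(X^{q^{-k}})^\sharp\varpi^k$. Then
$\res f=\sum f_k$ and $v_1(f)=\min v(f_k)$. The sequence
$v(f_k)=k+q^{-k}v(X)-\frac1{q-1}$ is strictly convex in $k$, and each term
increases strictly with $v(X)$. If $v_1(f)=n+a$ with $n\in\ZZ$ and $0\le a<1$,
then
\begin{equation}\label{three}
v(f_{n-1})=n+qa,\qquad v(f_n)=n+a,\qquad v(f_{n+1})=n+1-(1-a)/q .
\end{equation}

(a) We may assume the prescribed residue is nonzero. Choose any $f$ with this
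residue, and suppose $v(\res f)>v_1(f)$. Then two terms cancel, so
$v_1(f)\in\ZZ$. After scaling by a power of $\varpi$, assume $v_1(f)=0$. The
cancellation says that $(X^\sharp)^{q-1}$ and $-\varpi$ have the same leading
term. The same is true of $X_0$. Hence $\bar X=\zeta\bar X_0$ with
$\zeta\in\Fq^\times$, and $v_1(f-[\zeta])>0$. So we can increase $v_1(f)$ by
subtracting an element of $F$. This process stops, because the successive values
are integers bounded by $v(\res f)$.

(b) The function $v_1$ is a continuous increasing function of $v(X)$. So
$\bU_{\ge0}$ is a closed perfectoid disc, and is connected. The other assertions
follow from (a), applied over all extensions of $C$, since $v_1=v$ on $F$.

(c) Put $b_k=X^{q^{-k}}(\varpi^\flat)^k$, so that
$L_1(X)=\sum[b_k](1-\xi)^{-k}$. The element $g=\sum[b_k]-[c]$ lies in
$\ker\theta$. Divide it by a Teichm\"uller element of valuation $v_1(L_1(X))$.
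The quotient has the form $[g_0]+\varpi[g_1]+\cdots$ with all
$g_i\in\OO_{C^\flat}$. As it is killed by $\theta$, we have $v(g_0)\ge1$. Thus
$v_1(g/t_0)\ge v_1(f)+1$. Since $\theta\bigl(((1-\xi)^{-k}-1)/\xi\bigr)=k$,
\[
\ct f-n\res f=\sum_k(k-n)f_k+\theta(g/t_0).
\]
The last term has valuation at least $d+1>e_0(d)$, so the bound follows from
\eqref{three}. Under the additional assumption, exactly one of $f_{n-1}$ and
$f_{n+1}$ can contribute in degree $e_0(d)$, and $\bar f_n=\overline{\res f}$.
Finally, $f_{k-1}$ is a constant times $f_k^q$.
\end{proof}

Part (a) extends to $\g\otimes_FU$ by working in an orthogonal basis.

\subsection{The period matrix is an isometry}

The next lemma is a version, for period matrices, of Fargues' comparison of
Newton polygons with the building \cite{Fa}. Give $C^h$ the valuation
$\min_j(v(a_j)+\np_j)$, and $A^h$ the analogous valuation. Then $v(\bw)=0$ for
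the dual valuation. Matrices carry the operator valuation.

\begin{lem}\label{iso}
For a suitable scaling of $\bw$, we have $v_1(\Phi)\ge0$ and
$v_1(\Phi^{-1})\ge0$. The leading term $\bar P$ has rank $h-1$, and
$\res(\Phi^{-1})=\bz\otimes\bw$.
\end{lem}

\begin{proof}
By (F1), $\be\mapsto h^{-1}\log_qv(X_\be)$ is a valuation on $V$. Choose an
orthogonal basis for it. Enumerate the multiples of the basis vectors by powers
of $\varpi$ as $(\be_i)_{i\in\ZZ}$, so that $\be_{i+h}=\be_i/\varpi$ and
$\rho_i=v(X_i)$ is non-increasing, where $X_i=X_{\be_i}$. A \emph{block} is a
maximal interval $[a,b]$ on which $\rho_i$ is constant. By orthogonality the
$\bar X_i$ in a block are linearly independent over $\Fq$. So their Moore
determinant is nonzero.

Put $\alpha_j=(q-1)q^j\rho_j$, which has period $h$, and put
$s=\alpha_0+\dots+\alpha_{h-1}$. Choose real numbers $r_j$ with
$r_{j+1}-r_j=\alpha_j$, and put $c_i=q^i\rho_i-r_i$. Then
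\begin{equation}\label{weights}
r_{j+h}=r_j+s,\qquad c_{i+h}=c_i-s,\qquad
c_i-c_{i+1}=q^{i+1}(\rho_i-\rho_{i+1}).
\end{equation}
The increment of $j\mapsto q^j\rho_i-r_j$ is $(q-1)q^j(\rho_i-\rho_j)$. Hence,
for $i$ in the block $[a,b]$,
\begin{equation}\label{dom}
q^j\rho_i\ge r_j+c_i,\quad\text{with equality exactly for }j\in[a,b+1].
\end{equation}
The entries of $\Phi$ in the basis $\be_0,\dots,\be_{h-1}$ are
$\Phi_{ji}=\sum_n[X_i^{q^{j+hn}}]\varpi^{-n}$. So \eqref{dom} gives
$v_s(\Phi_{ji})\ge r_j+c_i$ and identifies the dominant terms.

The terms of $\det(\Phi_{ji})$ are indexed by the permutations of $\ZZ$ that
commute with translation by $h$. The dominant ones send each block $[a,b]$ into
$[a,b+1]$. Such a permutation must omit $a$ or $b+1$ from the image of $[a,b]$,
since no other block can reach the points between them. The choice for one block
forces the same choice for its neighbours. Therefore the dominant part of the
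determinant is
\[
\pm[\Delta]\pm[\Delta^q]\varpi^{-1},
\]
where $\Delta$ is a product of Frobenius twists of the Moore determinants and
$v(\Delta)=\sum_{i=0}^{h-1}(r_i+c_i)$. But the determinant lies in
$\breve F^\times t_0$, and $t_0$ has two dominant terms for $v_s$ only if
$s\in q^\ZZ$. Shifting the enumeration by one multiplies $s$ by $q^{\pm1}$, so
we may assume $s=1$. By Cramer's rule, $\Phi$ is then an isometry for the weights
$v(\be_i)=c_i$ on the source and $-r_j$ on the target.

Let $b$ be the last index of a block. Consider the minor of $\bar P$ with columns
$b-h+1,\dots,b-1$ and rows $b-h+2,\dots,b$, read modulo $h$. By \eqref{dom} it is
block triangular with Moore matrices on the diagonal, so it is nonzero. Thus
$\bar P$ has rank $h-1$, the $b$-th coordinate of $\bar\bz$ is nonzero, and the
$(b+1)$-st coordinate of $\bar\bw$ is nonzero.

It remains to identify the weights. Adjust $r_0$ so that $\bz$ has valuation $0$,
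and scale $\bw$ to have valuation $0$. By \eqref{weights}, the blocks index bases
of the graded pieces of $V$. A change of basis within a block turns any nonzero
$\Fq$-linear form on that piece into the last coordinate. So no such form kills
$\bar\bz$, which means that $(c_i)$ is the valuation defined by $\bz$. Next,
$v(w_j)\ge-r_j$, with equality when $j$ begins a block. The polygon through the
points $(q^j,-r_j)$ has slopes $-\rho_j$, so it is convex with vertices at these
$j$. Hence $\np_j=-r_j$.

Finally, $\res(\Phi^{-1})$ is a multiple of the adjugate of $P$, hence of
$\bz\otimes\bw$. It has valuation $0$ because $\bar P$ has rank $h-1$. Rescale
$\bw$ by a unit.
\end{proof}

\section{The torsor over a ball}

Fix $y$ and $d>0$, and write $D=D(w,d)$. Choose $j$ with $v(w_j)=\np_j$. Each
point of $D$ is uniquely of the form $\bw-\epsilon$ with $\epsilon_j=0$ and
$v(\epsilon)\ge d$. By Lemma \ref{iso}, $\epsilon\mapsto\epsilon P$ is an
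isometry from $\{\epsilon_j=0\}$ onto $z^\perp\subset V_C^*$.

Primes will refer to a second point $y'$ of $\MM$, over any extension of $C$. The
matrices $\Phi$ and $\Phi'$ satisfy the same Frobenius equation, so
\[
Y=\Phi^{-1}\Phi'-1
\]
defines a morphism $\MM\to\g\otimes\bU$. At $y'=yg$ its value is $g-1$. Let
$W=W(y,d)\subset\MM$ be the locus $v_1(Y)\ge d$.

\begin{lem}\label{tors}
The space $W$ is open and closed in $\pi^{-1}(D)$ and is a $G_d$-torsor over
$D$. If $y'\in W$ lies above $\bw-\epsilon$, and $\eta=\epsilon P'$, then
\[
\res Y=\bz\otimes\eta,\qquad \eta(z')=0,\qquad v(\eta-\epsilon P)\ge2d .
\]
\end{lem}

\begin{proof}
For $y'\in W$, Lemma \ref{iso} gives $v_1(\Phi'-\Phi)\ge d$ and
$v_1(\Phi'^{-1}-\Phi^{-1})\ge d$. Taking residues in the second inequality shows
that $w'\in D$. The first gives $v(P'-P)\ge d$. Since $(\bw-\epsilon)P'=0$, we
have $\res Y=\bz\otimes\bw P'=\bz\otimes\epsilon P'$. This proves the displayed
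formulas.

Next we construct a point of $W$ above a given $\epsilon$. By Lemma \ref{lin}(a),
choose successively $Y_k\in\g\otimes U$ with $v_1(Y_k)\ge kd$ and
\[
\res Y_1=\bz\otimes\epsilon P,\qquad
\res Y_{k+1}=\bz\otimes\epsilon\,\theta(\Phi Y_k).
\]
Here $\Phi Y_k$ is regular at $\ker\theta$ because $P\bz=0$. Put $Y=\sum Y_k$ and
$\Phi'=\Phi(1+Y)$. This matrix satisfies the same Frobenius equation as $\Phi$
and has no pole at $\ker\theta$. So it has no poles, and its entries lie in $B$.
By construction $\bz\otimes\bw P'=\res Y=\bz\otimes\epsilon P'$, so
$(\bw-\epsilon)P'=0$. Hence $\det(1+Y)=\det\Phi'/t\in U$ has residue zero. It
therefore lies in $F$, and $v(\det(1+Y)-1)\ge d$. Multiplying $\Phi'$ by a
diagonal element of $1+\g_d$ makes its determinant $t$. This gives the required
point.

Two points of a fibre of $\pi$ differ by a unique $g\in G$. If one lies in $W$,
the other does so exactly when $g\in G_d$. Choose $d'<d$ with $G_{d'}=G_d$. Then
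$W$ is also defined in $\pi^{-1}(D)=WG$ by the open condition $v_1(Y)>d'$.
\end{proof}

In particular $M(y,d)$ is a closed subgroup of $G_d$, namely the image of the
fundamental group of $D$. The component $W^\circ(y,d)$ of $y$ in $W$ is compact
and maps onto $D$.

We next compute how the Hodge--Tate period moves on $W$. Call $d$ \emph{regular}
if either $z$ lies over a vertex and
$d-\lfloor d\rfloor\notin\{0,\frac1{q+1}\}$, or $z$ lies over the barycentre of a
chamber and $hd\notin\ZZ$.

\begin{lem}\label{var}
For $y'\in W$, the line $z'$ has a generator $\bz'=\bz+\bu$ with
$v(\bu)\ge e(d)$. If $d$ is regular, the leading term of $\bu$ in degree $e(d)$
is as follows.
\begin{enumerate}
\item[(a)] Over a vertex, in an orthonormal $F$-basis,
$\bar\bu=c\,\bar\eta^{(Q)}(\bar\bz)\,\bar\bz^{(Q)}$. Here $c\ne0$ and
$Q=q^{\pm1}$ are constants, and $(Q)$ raises each coordinate to the power $Q$.
\item[(b)] Over a barycentre, $\bar\bu\bmod\bar z$ is the image of $\bar\eta$
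under a fixed linear isomorphism $\bar z^\perp\to\bar V_C/\bar z$.
\end{enumerate}
In both cases $\bar\bu\bmod\bar z$ is a nonzero semilinear function of
$\bar\epsilon$.
\end{lem}

\begin{proof}
Work in an orthogonal $F$-basis. Choose vectors $\tilde\bz$ and $\tilde\eta$ with
Teichm\"uller coordinates such that $\theta(\tilde\bz)=\bz$ and
$\theta(\tilde\eta)=\omega\eta$. The entries of $\tilde\bz\otimes\tilde\eta$ are
Teichm\"uller elements. So $Y_0=Y-\tilde\bz\otimes\tilde\eta/t_0$ is regular at
$\ker\theta$, and $\theta(Y_0)=\ct Y$, entry by entry. In the identity
\[
\Phi'=\Phi(1+Y_0)+(\Phi\tilde\bz/t_0)\otimes\tilde\eta
\]
the vector $\Phi\tilde\bz/t_0$ is also regular. Apply $\theta$ and evaluate on
$z'$, which is killed by $P'$ and by $\eta$. We obtain $P(1+\ct Y)z'=0$. Since
$(\res Y)z'=0$, for any integer $n$ we may take
\[
\bz'=(1+Z)^{-1}\bz,\qquad Z=\ct Y-n\res Y .
\]
We always have $v(Z)\ge d$, so $v(\bu)\ge d$.

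Over a vertex, take $n=\lfloor d\rfloor$. Lemma \ref{lin}(c) gives
$v(Z)\ge e_0(d)$. For regular $d$ it shows that $\bar Z$ is a nonzero constant
times $\bar\bz^{(Q)}\otimes\bar\eta^{(Q)}$. This proves (a). The coordinates of
$\bar\bz$ are linearly independent over $\Fq$, so $\bar\bz^{(q^{\pm1})}$ is not
proportional to $\bar\bz$. As $\bar\eta=\overline{\epsilon P}$ runs through
$\bar z^\perp$, the function in (a) is nonzero modulo $\bar z$.

Over a barycentre, normalize so that $v(\be_a)=-a/h$ for $0\le a<h$, and take
$n=0$. Then $v_1(Y_{ab})\ge d+(a-b)/h$, which is not an integer if $d$ is
regular. All $\bar z_a$ are nonzero, and Lemma \ref{lin}(c) gives
\[
\bar u_a/\bar z_a=-\sum_b\Bigl\lfloor d+\frac{a-b}h\Bigr\rfloor\,\bar\eta_b\bar z_b .
\]
For $0\le a\le h-2$, the difference of these expressions for $a+1$ and $a$ is
$-\bar\eta_b\bar z_b$ for a single $b=b(a)$. The indices $b(a)$ are distinct.
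Since $\sum_b\bar\eta_b\bar z_b=0$, these differences determine $\bar\eta$. This
proves (b).
\end{proof}

It follows that all points of $W$ lie over the same point of the building. They
also have the same Newton polygon. Hence $M(y',d)=M(y,d)$ for
$y'\in W^\circ(y,d)$.

For $\beta\in\g$ write
\[
\beta\bz=\lambda\bz+\bb,\qquad v(\bb)=\nu_z(\beta),\qquad v(\lambda)\ge v(\beta).
\]
Since $\eta(\bz+\bu)=0$, Lemma \ref{tors} gives the exact identity
\begin{equation}\label{key}
\res\tr(\beta Y)=\eta(\beta\bz)=\eta(\bb)-\lambda\,\eta(\bu)\qquad\text{on }W.
\end{equation}

\begin{lem}\label{comp}
Let $\Lambda$ be a morphism from $D$ to the closed unit disc with $\Lambda(w)=0$.
Suppose that $v(\res\tr(\beta Y)-\Lambda\circ\pi)>0$ at every point of $W$. Let
$S=\{\tr\beta(g-1)\bmod\p:\ g\in M(y,d)\}$.
\begin{enumerate}
\item[(a)] If $\Lambda=0$, then $S=0$.
\item[(b)] If $\Lambda$ is linear in $\epsilon$ and surjective, or if $h=2$ and
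$\Lambda$ is the square of such a function, then $S=\OO/\p$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the component of $(y,0)$ in the $(G_d\times\OO)$-torsor
$W\times_D\Lambda^*\bU_{\ge0}$. Its stabilizer projects onto $M(y,d)$ and onto
the monodromy group of $\Lambda^*\bU_{\ge0}$. By Lemma \ref{lin}(b), the map
$(y',f)\mapsto\tr(\beta Y)-f$ sends this component into $\bU_{>0}$. So every
$(g,a)$ in the stabilizer satisfies $\tr\beta(g-1)\equiv a\bmod\p$. Thus $S$ is
the monodromy group of $\Lambda^*\bU_{\ge0}$ modulo $\p$. This proves (a).

In (b) it suffices to see that $\Lambda$ is surjective on fundamental groups. A
surjective linear function has a section. The squaring map is finite and flat,
with a single point above $0$. Hence it pulls back connected finite \'etale
covers to connected covers.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}

\subsection*{Theorem \ref{A}(1)}

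We already know that $M(y,d)\subset G_d$. Let $v(\beta)>-d^*$. The last term of
\eqref{key} has valuation at least $v(\beta)+d+e(d)>0$.

If $\nu_z(\beta)>-d$, then $v(\eta(\bb))>0$ as well. By Lemma \ref{comp}(a),
$\psi_\beta$ is trivial on $M(y,d)$.

If $\nu_z(\beta)=-d$, put $\Lambda(\epsilon)=\epsilon P\bb$. This function maps
$D$ onto the closed unit disc, because $z^\perp$ is dual to $V_C/z$ and $\bb$ has
valuation $-d$ in $V_C/z$. Moreover $v(\eta(\bb)-\Lambda)\ge2d-d>0$. By Lemma
\ref{comp}(b), $\psi_\beta$ is nontrivial on $M(y,d)$.

If $\nu_z(\beta)=-r<-d$, the preceding case shows that $\psi_\beta$ is nontrivial
on the subgroup $M(y,r)$. \qed

\subsection*{Theorem \ref{A}(2)}

The displayed formula follows from (1) and $G_{d^*}\subset M(y,d)$, by duality
for the finite abelian group $G_d/G_{d^*}$. As $M(y,d)$ is closed, this inclusion
follows from
\begin{equation}\label{step}
G_n\subset M(y,d)\,G_{n+}\qquad\text{for all real }n\ge d^*.
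\end{equation}
We will use the following consequence of $\det g=1$:
\begin{equation}\label{trace}
v(\tr(g-1))\ge2n\qquad\text{for }g\in G_n .
\end{equation}

\emph{Case 1: $\kappa(z)<e(d)$.} Let $n\ge d^*$ and define $r_0\ge d$ by
$r_0^*=n$. Then $r_0+\kappa(z)<n$. So there is $r>r_0$ with
$r+\kappa(z)\le n<r^*\le2n$. Let $\psi_\beta$, with $v(\beta)>-r^*$, be trivial
on $M(y,r)$. By (1), $\nu_z(\beta)>-r$. Therefore $\beta=a+\beta_0$ with
$a\in F$ and $v(\beta_0)>-n$, and then $v(a)>-2n$. By \eqref{trace},
$\psi_\beta$ is trivial on $G_n$. Hence $G_n\subset M(y,r)G_{r^*}$, which gives
\eqref{step}.

\smallskip
\emph{Case 2: $z$ lies over a vertex, or over a barycentre with
$(h,p)\ne(2,2)$.} We claim that for regular $d$ there is $y'\in W^\circ(y,d)$
with $\kappa(z')\le e(d)$.

Let $\beta\notin F$. Subtracting a scalar does not change $\nu_{z'}(\beta)$, so
we assume $v(\beta)=\max_av(\beta-a)$. We want
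$\nu_{z'}(\beta)\le v(\beta)+e(d)$. If $\nu_z(\beta)=v(\beta)$, this holds on all
of $W$. Otherwise $\bar\beta\bar\bz=\bar\lambda\bar\bz$. Modulo valuation
$>v(\beta)+e(d)$ we then have
\begin{equation}\label{move}
\bz'\wedge\beta\bz'\equiv\bz\wedge\bb+\bz\wedge(\beta-\lambda)\bu .
\end{equation}
We check that the leading term of the second summand is a nonzero semilinear
function of $\bar\epsilon$.

Over a vertex, scale so that $v(\beta)=0$. Then $\bar\lambda\notin\Fq$, since
otherwise the nonzero matrix $\bar\beta-\bar\lambda$ over $\Fq$ would kill
$\bar\bz$. Thus
\[
(\bar\beta-\bar\lambda)\bar\bz^{(Q)}=(\bar\lambda^Q-\bar\lambda)\bar\bz^{(Q)}
\notin\bar z,
\]
and Lemma \ref{var}(a) applies.

Over a barycentre, use the basis $(z_a\be_a)$, in which $\bar\bz=(1,\dots,1)$. By
homogeneity, $\bar\beta$ is a cyclic shift of the coordinates followed by a
diagonal matrix. The eigenvector equation forces $\bar\beta=\bar\lambda\Sigma$
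for a cyclic shift $\Sigma$. By the normalization of $\beta$, we have
$\Sigma\ne1$. The image of $\Sigma-1$ contains the difference of two distinct
basis vectors. This is proportional to $(1,\dots,1)$ only if $h=p=2$. So Lemma
\ref{var}(b) applies.

By \eqref{move}, the desired inequality holds when $\bar\epsilon$ avoids a proper
affine subspace. The inequality depends only on $\beta$ modulo
$\g_{(v(\beta)+e(d))+}$, so countably many subspaces have to be avoided. The
residue field is uncountable and $W^\circ(y,d)\to D$ is surjective. The claim
follows.

Now let $d$ be arbitrary and let $d_1<d$ be regular. Choose
$y'\in W^\circ(y,d_1)$ with $\kappa(z')\le e(d_1)<e(d)$. By Case 1,
\[
G_{d^*}\subset M(y',d)\subset M(y',d_1)=M(y,d_1).
\]
The intersection of the nested compact connected sets $W^\circ(y,d_1)$, for
$d_1<d$, is connected and lies in $W(y,d)$. So it equals $W^\circ(y,d)$. Hence
$M(y,d)=\bigcap M(y,d_1)\supset G_{d^*}$.

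\smallskip
\emph{Case 3: $h=p=2$, and $z$ lies over a midpoint and is not exceptional.} The
jumps of the filtration lie in $\frac12\ZZ$. We prove \eqref{step} for such
$n\ge2d$.

Let $n\in\ZZ$, and let $\psi_\beta$, with $v(\beta)\ge-n$, be nontrivial on
$G_n$. The leading term of $\beta$ in degree $-n$ is diagonal, and it is not
scalar by \eqref{trace}. So $\bar\bz$ is not an eigenvector, and
$\nu_z(\beta)=-n$. By (1), $\psi_\beta$ is nontrivial on $M(y,n)$. Hence
$G_n=M(y,n)G_{n+}$.

Let $n\in\frac12+\ZZ$ and put $r=n/2\ge d$. This $r$ is regular, and
$\g_r=\g_{r+1/4}$. So $G_r/G_{n+}$ is abelian, with characters $\psi_\beta$ for
$v(\beta)\ge-n$. It suffices to show that $\psi_\beta$ is nontrivial on $M(y,r)$
when $v(\beta)=-n$. Since $z$ is not exceptional, $\nu_z(\beta)\ne-r$. If
$\nu_z(\beta)<-r$, apply (1) with radius parameter $-\nu_z(\beta)$.

If $\nu_z(\beta)>-r$, consider \eqref{key} on $W(y,r)$. Its first term has
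positive valuation. By the definition of the valuation on $V$ we have
$v(\beta\bz)=v(\beta)$, so $v(\lambda)=-n=-2r$. For $\bar\epsilon\ne0$ we have
$\ker\bar\eta=\bar z$. So Lemma \ref{var}(b) shows that the leading term of
$\lambda\eta(\bu)$ in degree $0$ is a nonzero constant times $\bar\epsilon^2$.
The second alternative of Lemma \ref{comp}(b) finishes the proof. \qed

\subsection*{Theorem \ref{A}(3) and (4)}

Let $h$ be prime. If $\kappa(z)=0$, then (2) applies. Otherwise there is $\beta$,
normalized as in Case 2, with $\bar\beta\bar\bz=\bar\lambda\bar\bz$. Evaluation
at $\bz$ embeds $\gr V^*$ into $\gr C$, and the transpose of $\bar\beta$ becomes
multiplication by $\bar\lambda$. By the normalization, $\bar\lambda\notin\gr F$.

If $v(\lambda)\notin\ZZ$, the multiset of the $h$ weights of $V^*$ in $\RR/\ZZ$
is invariant under a nontrivial translation. As $h$ is prime, the weights are
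equally spaced, so $z$ lies over a barycentre. If $v(\lambda)\in\ZZ$, we may
assume $v(\lambda)=0$. Each graded piece of $V^*$ is then a vector space over
$\Fq(\bar\lambda)\ne\Fq$. As $h$ is prime, there is only one weight, so $z$ lies
over a vertex. This proves (3).

Let $\kappa(z)=0$. Every $\beta$ occurring in the formula of (2) is of the form
$a+\beta_0$ with $a\in F$, $v(a)>-d^*$ and $v(\beta_0)>-d$. For $g\in G_d$,
\eqref{trace} gives $v(\tr(g-1))\ge d^*$; over a vertex, use
$G_d=G_{\lceil d\rceil}$. So $\psi_\beta$ is trivial on $G_d$. This proves (4).
\qed

\subsection*{Theorem \ref{B}}

Work over $C'$, and rescale by elements of $C$ to form leading terms. By
assumption $\bar z$ is a generic point of projective space over the residue field
$k$ of $C$. It is not an eigenline of any non-scalar matrix over $k$. So
$\kappa(z)=0$, and $M(y,r)=G_r$ by Theorem \ref{A}(4).

In the notation of the proof of Lemma \ref{iso}, the line $\bar z=\ker\bar P$ is
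defined over $k(\bar X_0,\dots,\bar X_{h-1})$. For $i$ in the block $[a,b]$, the
equation $\bar\bw\bar P=0$ reads
$\sum_{j=a}^{b+1}\bar w_j\bar X_i^{q^j}=0$, with $\bar w_a\ne0$. So each
$\bar X_i$ is algebraic over the field of definition of the projective point
$\bar w$. That field therefore has transcendence degree $h-1$ over $k$. This
says that $\pi(\tilde y)$ is the Gauss point. \qed

\section{Conductors on the Lubin--Tate disc}

From now on $h=2$. Let $T$ be the coordinate on $\Xs(1)$ used in \cite{We}, for
which the series $[\varpi](X)$ has the Newton polygon of
$\varpi X+TX^q+X^{q^2}$. Write $\mathrm{Mon}(x,r)\subset K$ for the monodromy
group of the tower over $\Ds(x,r)$.

\subsection{From monodromy groups to conductors}

The first lemma is known. It is the Galois case of Temkin's identification of the
Herbrand function with the profile function \cite{Te}. We recall the argument.

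\begin{lem}\label{cond}
Let $s>0$ be rational. For all $x'\in\Ds(x,s)(C)$ outside finitely many residue
classes,
\[
\delta(s)=\int_s^\infty\codim\tau^{\mathrm{Mon}(x',r)}\,dr .
\]
\end{lem}

\begin{proof}
Work at a finite level through which $\tau$ factors, and choose a point above the
Gauss point of $\Ds(x,s)$. Let $H$ be its inertia group. Let $u$ be a function
whose reduction is a local parameter at a point of the residue curve. For $j>0$
put $H_j=\{g\in H:v(gu-u)\ge j\}$. Put $H^r=H_j$ for $r=\int_0^j|H_i|\,di$. The
formulas of \cite[\S\S2.4--2.5]{We} say that
$\delta(s)=\int_0^\infty\codim\tau^{H^r}dr$.

All but finitely many residue classes at the chosen point are open discs with
coordinate $u$ and stabilizer $H$, on which every $v(gu-u)$, $g\in H$, is
constant. In such a class, a subdisc of radius $|\varpi|^j$ has stabilizer $H_j$.
So it maps with degree $|H_j|$ onto a disc. The logarithmic radius of the image,
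as a function of $j$, has derivative equal to this degree. The image is therefore
$\Ds(x',s+r)$, and $H^r$ is its monodromy group.
\end{proof}

For $x\in\Xs(1)(C)$ choose $y\in\MM(C)$ above it. Let $\ell$ be the distance in
the tree from the vertex $\OO^2$ to the point over which $z$ lies. Put
\[
b=b(x)=\min\Bigl\{v(T(x)),\frac q{q+1}\Bigr\},\qquad
\Psi(b)=\frac{q-(q+1)b}{q-1}.
\]
In a suitable basis of $\OO^2$, the group $G_r$ is given by
\begin{equation}\label{MP}
v(g_{11}-1)\ge r,\quad v(g_{22}-1)\ge r,\quad v(g_{12})\ge r-\ell,\quad
v(g_{21})\ge r+\ell .
\end{equation}
Suppose $r=\ell+k>0$ with $k\in\ZZ$. For $a\in\OO^\times$, the matrix
$\beta=a\varpi^{-k}E_{21}$ satisfies $\nu_z(\beta)=v(\beta)=-r$. By Theorem
\ref{A}(1), each such $\psi_\beta$ is nontrivial on $M(y,r)$. Hence
\begin{equation}\label{root}
g\mapsto g_{12}\quad\text{maps $M(y,\ell+k)$ onto }\p^k/\p^{k+1}.
\end{equation}

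\begin{prop}\label{dict}
We have $\Psi(b)=\int_0^\ell q^{-\lfloor r\rfloor}dr$. For $d>0$,
\[
\mathrm{Mon}(x,s)=K\cap M(y,d),\qquad\text{where }
s=b+\int_0^dq^{-\lfloor\max(\ell-r,0)\rfloor}\,dr .
\]
In particular $s=b+\Psi(b)+d-\ell$ if $d\ge\ell$. If $\ell<1$, then $s=b+d$ and
$\Ds(x,s)$ maps isomorphically onto $D(w,d)$.
\end{prop}

\begin{proof}
The first formula is the height two case of the dictionary in \cite{Fa}. We
derive it in our normalization. In the proof of Lemma \ref{iso}, choose the basis
so that $\OO^2=\OO\be_i+\OO\be_{i'}$, with $i'-i=2k+1>0$. The determinant of
$\Phi$ on this basis has valuation $\frac1{q-1}-\frac{i+i'-1}2$, and this equals
$v_1(t)$. So $i'-k$ is independent of $x$.

By the Newton polygon of $[\varpi]$, the least valuation of a $\varpi^n$-torsion
point is $q^{-2(n-1)}b/(q^2-q)$. By (F1), $\rho_{i'}$ is a constant times $b$. So
$\alpha_{i'}$ is a constant times $q^kb$. At $T=0$ we have $\rho_i=\rho_{i'}$,
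hence $k=0$ and $\alpha_{i'}=q/(q+1)=b$. Therefore $\alpha_{i'}=q^kb$ for every
$x$. Using $\alpha_0+\alpha_1=1$ and \eqref{weights}, we get
\[
\ell=c_i-c_{i'}=k+\frac{q-(q+1)q^kb}{q-1}.
\]
The last summand lies in $[0,1]$, and the first formula follows.

By the proof of Lemma \ref{iso}, $\alpha_0=\np_0-\np_1$ is the retraction of
$v(w_0/w_1)$ onto the interval $[\frac1{q+1},\frac q{q+1}]$. So
$D^-=\bigcup_{d>0}D(w,d)$ is the largest connected open neighbourhood of $w$ on
which $\alpha_0$ is constant. Likewise $\Ds^-=\bigcup_{s>b}\Ds(x,s)$ is the
largest connected open neighbourhood of $x$ on which $b$ is constant. Both
functions are continuous, and $b\in q^\ZZ\{\alpha_0,1-\alpha_0\}$. So on a
connected subset of $\Xs(1)$, one is constant if and only if the other is. The
period map $\Xs(1)\to\PP^1$ is open. Hence $\Ds^-$ is a component of the inverse
image of $D^-$.

By Lemma \ref{tors}, the map of open discs $\Ds^-\to D^-$ is surjective. The
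component of $x$ in the inverse image of $D(w,d)$ is therefore a closed disc
$\Ds(x,s)$, with $s\to b$ as $d\to0$. The derivative of $d$ with respect to $s$
is the degree of this disc over $D(w,d)$. Write $M=M(y,d)$. The disc equals
$W^\circ(y,d)/(K\cap M)$. So its monodromy group is $K\cap M$, and its degree is
$[M:K\cap M]$. Filter $M$ by the valuation of $g_{12}$. By \eqref{MP} and
\eqref{root}, the index is $q^{\lfloor\max(\ell-d,0)\rfloor}$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}

\emph{Types.} We use the following standard description; see
\cite[\S\S11, 15, 19]{BH} and \cite[\S4]{We}. If $E$ is unramified, put
$I=\GL_2(\OO)$ and $\sigma=\tau$. If $E$ is ramified, $\tau$ is induced from a
representation $\sigma$ of an Iwahori subgroup $I$. In both cases
$\dim\sigma=N$. For the filtration of the corresponding vertex or midpoint,
$\sigma$ is trivial on $1+\g_{m+}$. If $m=0$, it is inflated from a cuspidal
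representation of $\GL_2(\Fq)$. If $m>0$, its restriction to $1+\g_{(m/2)+}$ is a
multiple of the sum of the $I$-conjugates of $\psi_\beta$. Here $E=F[\beta]$, the
group $E^\times$ normalizes $I$, and $\beta$ is a minimal element of valuation
$-m$. The leading term of each conjugate of $\beta$ has nonzero off-diagonal
entries. So neither root subgroup of $G_m$ fixes a nonzero vector of $\sigma$.

In the unramified case put $\tau'=\tau$. In the ramified case write
$\tau|_I=\sigma\oplus\tau'$, with $I$ upper triangular modulo $\p$, so that
$\dim\tau'=qN$. Let $R_k$ be the group of upper unipotent matrices with entry in
$\p^k$. Then $\tau'$ is trivial on $1+\varpi^nM_2(\OO)$ and has no nonzero
$R_{n-1}$-fixed vector. In the ramified case this follows from Mackey's formula,
using the lower root subgroup. In that case $\sigma$ also has no nonzero
$R_{n-2}$-fixed vector.

All embeddings $\OO_E\to M_2(\OO)$ are conjugate. So we may assume that the line
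$z$ of the canonical point $x$ is an eigenline of $E\subset\g$. It lies over the
point of the tree fixed by $E^\times$. Thus $(\ell,b)=(0,\frac q{q+1})$ in the
unramified case, and $(\ell,b)=(\frac12,\frac12)$ in the ramified case.

The function $\delta$ is continuous \cite[\S2.7]{We}. So it suffices to compute
it for rational $s$ outside a discrete set. Choose $x'$ as in Lemma \ref{cond},
with invariants $\ell'$ and $b'$, and a point $y'$ above it.

\smallskip
\emph{The summand $\tau'$ and the range $s<b$.} Suppose $\ell'>0$. By \eqref{MP}
and \eqref{root}, the group $M(y',\ell'+n-1)$ has the same image modulo $\p^n$ as
$R_{n-1}$. For $r>\ell'+n-1$, the image of $M(y',r)$ is trivial. By Proposition
\ref{dict}, $\mathrm{Mon}(x',r)$ has no fixed vectors in $\tau'$ for
$b'<r\le b'+\Psi(b')+n-1$, and acts trivially for larger $r$. If $E$ is ramified
and $\ell'>\frac12$, the same argument modulo $1+\g_{m+}$ applies to $\sigma$,
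with $n-2$ in place of $n-1$.

For $s<b$ we may take $b'=s$, and then $\ell'>\ell$. Lemma \ref{cond} gives
\begin{equation}\label{outer}
\delta(s)=\begin{cases}N(\Psi(s)+n-1),&E\text{ unramified},\\
qN(\Psi(s)+n-1)+N(\Psi(s)+n-2),&E\text{ ramified}.\end{cases}
\end{equation}
This proves the theorem for $s<b$. If $E$ is ramified and $s>\frac12$, then
$\ell'=b'=\Psi(b')=\frac12$. So $\tau'$ contributes $qN\max(n-s,0)$ to
$\delta(s)$.

\smallskip
\emph{The summand $\sigma$ for $s=b+d$, $d>0$.} Denote its contribution by
$\delta_\sigma(d)$. It is zero if $m=0$, so let $m>0$. Assume that $d$ is regular
and $8d\notin\ZZ$. In the unramified case put $\gamma=0$ and $\mu(j)=j$. For
lines with generators of valuation $0$, write
$\dist(z,z')=v(\bz\wedge\bz')$. We may take $y'\in W(y,d)$ with
$v(\epsilon)=d$. By Lemma \ref{var},
\[
\dist(z,z')=e(d)\notin v(E^\times).
\]

The line $z'$ is not exceptional. Indeed, in the ramified case, expand
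$\bz'\wedge\beta_0\bz'$, for $\beta_0\in\g$, in an affine coordinate centred at
the $E$-rational point $z$. Its nonzero terms have valuations in the distinct
cosets $\frac12\ZZ$, $d+\frac12\ZZ$ and $2d+\frac12\ZZ$. None of these is
$\frac14+\frac12\ZZ$.

Define $r_m$ by $r_m^*=m$. Then $r_m=m/2$, except that
$r_m=\frac{m-1}2+\frac1{q+1}$ when $E$ is unramified and $m$ is odd. For
$r\le r_m$, Theorem \ref{A}(2) gives $M(y',r)\supset G_m$, so this group has no
fixed vectors in $\sigma$. For $r>r_m$ we have $G_r\subset1+\g_{(m/2)+}$. By
Theorem \ref{A}(1), the fixed space of $M(y',r)$ is then the sum of the
$\psi_{\beta'}$-eigenspaces for the conjugates $\beta'$ of $\beta$ with
$r>-\nu_{z'}(\beta')$.

Let $z_1,z_2$ be the eigenlines of $\beta'$, and put
$J=\max_i\dist(z,z_i)\in v(E^\times)\cup\{\infty\}$. We have
$\dist(z_1,z_2)=\gamma$. Factor the quadratic form $\bz'\wedge\beta'\bz'$ and use
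the ultrametric inequality. This gives
\[
\nu_{z'}(\beta')=-m+\dist(z',z_1)+\dist(z',z_2)=-m+\mu\bigl(\min(J,e(d))\bigr).
\]
Let $\mathbb E$ denote the average over the $I$-conjugates $\beta'$, and write
$a^+=\max(a,0)$. Lemma \ref{cond} yields
\begin{equation}\label{avg}
\delta_\sigma(d)=N\;\mathbb E\Bigl[\Bigl(\max\bigl\{r_m,\
m-\mu(\min(J,e(d)))\bigr\}-d\Bigr)^{+}\Bigr].
\end{equation}

We now find the distribution of $J$. Write $z_1=C(1,\zeta)$. In the unramified
case, $\zeta$ runs through the elements of $\OO_E$ with reduction outside $\Fq$.
In the ramified case, it runs through the uniformizers of $E$. The group $I$ acts
on this set by isometries, and its lower triangular subgroup is already
transitive. So $\zeta$ is uniformly distributed. The event $J>j$ says that
$\zeta$ lies in one of two conjugate balls, and these balls coincide exactly when
$j<\gamma$. Hence, for $j\ge0$,
\begin{equation}\label{prob}
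\Prob(J>j)=\frac2{(q-1)q^{2\lfloor j\rfloor+1}}\ \ \text{($E$ unramified)},\qquad
\Prob(J>j)=\frac{c(j)}{(q-1)q^{\lfloor2j\rfloor}}\ \ \text{($E$ ramified)}.
\end{equation}

Define $d_1$ by $\mu(e(d_1))=m-r_m$. Thus $d_1=r_m$ in the unramified case and
$d_1=\mu^{-1}(m/2)$ in the ramified case. By continuity \eqref{avg} holds for all
$d>0$. Differentiating it gives
\[
-\delta_\sigma'(d)/N=\begin{cases}
1+(\mu\circ e)'(d)\,\Prob(J>e(d)),&0<d<d_1,\\
1,&d_1<d<r_m,\\
\Prob(\mu(J)<m-d),&d>r_m.\end{cases}
\]
In the ramified case $\mu'(d)c(d)=2$, and \eqref{prob} gives (ii).

In the unramified case $\lfloor e(d)\rfloor=\lfloor d\rfloor$. If
$d-\lfloor d\rfloor<\frac1{q+1}$, then $e'(d)=q$ and
$\lfloor s\rfloor=\lfloor d\rfloor$. Otherwise $e'(d)=q^{-1}$ and
$\lfloor s\rfloor=\lfloor d\rfloor+1$. In both cases the first line gives
$N+2q^{m-2\lfloor s\rfloor}$. For $d<m$, the third line gives
$N-2q^{1-m+2\lfloor d\rfloor}$. Since $s_m=b+r_m$, this proves (i). \qed

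\medskip
\noindent\emph{Comparison with the boundary values.} At $s=0$, the first line of
\eqref{outer} gives $\delta(0)=(nq-n+1)q^{n-1}$ and $\sw(0)=(q+1)q^{n-1}$. This
is Wewers' theorem in the unramified case. His ramified formulas concern the
summand $\sigma$, that is, his sheaf on $\Xs_0(\varpi)$. For this summand,
\eqref{outer} gives $\sw(0)=(q+1)q^{n-2}$ and $\delta(0)=(nq-q-n+2)q^{n-2}$. The
term $+2$ is missing from the formula printed in \cite{We}, but it also follows
from his Proposition~3.1.

\end{document}
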